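\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Constant-Depth Sorting Networks via Consecutive Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large must the comparators of a sorting network be if it has $n$ inputs and only a few layers? Dobrokhotova-Maikova, Kozachinskiy and Podolskii showed that the least possible arity is $n$ for depths $1$ and $2$, is $\lceil n/2\rceil$ for depth $3$, and is $\Theta(n^{2/3})$ for depth $4$.

We give a short, self-contained proof of this result. Our lower bounds start from the classical fact that a sorting network must compare any two consecutive values. For depth $3$, this fact forces half of the wires into one comparator. For depth $4$, double counting and the pigeonhole principle produce two consecutive values that are never compared.
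\end{abstract}

\section{Introduction}

A sorting network orders $n$ numbers by passing them through a fixed sequence of layers. Each layer splits the positions into groups, called \emph{comparators}, and sorts every group. The number of layers is the \emph{depth}, and the size of the largest comparator is the \emph{arity}. For arity $2$, Batcher's networks~\cite{Batcher} have depth $O(\log^2 n)$, and the much more involved AKS network~\cite{AKS} has depth $O(\log n)$; see~\cite{Knuth} for background.

Larger comparators arise in recursive constructions, where they stand for smaller sorting networks. Examples are Leighton's Columnsort~\cite{Leighton} and the networks of arity $k$ and depth $O(\log_k^2 n)$ in~\cite{PP,DKP24}. They also yield circuits that compute majority from majority gates of smaller fan-in, a model studied in~\cite{KP}.

Let $k_d(n)$ be the least arity of a sorting network with $n$ inputs and depth $d$. Dobrokhotova-Maikova, Kozachinskiy and Podolskii~\cite{DKP} proved that, for $n\ge 3$,
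\begin{equation}\label{eq:main}
k_1(n)=k_2(n)=n,\qquad k_3(n)=\lceil n/2\rceil,\qquad k_4(n)=\Theta(n^{2/3}).
\end{equation}
Their lower bounds follow a growing sequence of Boolean inputs and track the cells that one more bit could change. This leads to two games with stacks of colored cubes. The game for depth $3$ is won by a two-phase strategy with a case analysis of the configurations. For depth $4$, they merge comparators to balance the stacks, select random substacks by Hoeffding's inequality, and then play an adaptive strategy. We know of no other proof of these lower bounds.

\paragraph*{Our results}
We prove~\eqref{eq:main} without the games and without randomness. We work with permutations and follow just two values, $v$ and $v+1$. If outputs $v$ and $v+1$ belong to different comparators of the last layer, then these values have to be compared earlier. For depth $3$, we fix one such $v$, and the argument comes down to checking one inequality. For depth $4$, we place two consecutive values so that the first three layers do not compare them, and then shift both to such a $v$. We also recover in a few lines the bound of~\cite{DKP} for arbitrary depth.

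Several ingredients come from earlier work. That consecutive values must be compared is folklore; it underlies, for instance, the lower bound of Plaxton and Suel~\cite{PS}. Our treatment of the last layer takes the place of the lemma on growing branches in~\cite{DKP}, and is related to the analysis of last layers for arity $2$ in~\cite{CCS}. From~\cite{DKP} we take the picture of stacks and colors, the use of pieces of stacks of length about $n^{1/3}$, and the idea of holding an output of a second-layer comparator fixed by avoiding its inputs. The upper bounds are variants of the networks of Batcher and Leighton, and are proved here for completeness. What is new is the two lower bound arguments.

\medskip

Section~\ref{sec:tools} sets up the method and deals with depths $1$ and $2$ and with arbitrary depth. Sections~\ref{sec:3} and~\ref{sec:4}, which are independent of each other, treat depths $3$ and $4$.

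\section{The Method and First Bounds}
\label{sec:tools}

A network has \emph{wires} $1,\dots,n$, each carrying one value. A \emph{layer} is a partition of the wires into comparators; singletons are allowed. A comparator rearranges the values on its wires so that smaller wires get smaller values. The network is \emph{sorting} if its output is non-decreasing on every input. The upper bounds use the following standard fact, which holds for any arity because comparators commute with non-decreasing maps of the values.

\begin{lemma}[Zero-one principle~{\cite[Section 5.3.4]{Knuth}}]
If a network sorts every input from $\{0,1\}^n$, then it is sorting.
\end{lemma}

In the lower bounds, every input is a permutation of $1,\dots,n$. A sorting network therefore brings the value $v$ to wire $v$. Two values \emph{meet} in a layer if they enter the same comparator of that layer.

\begin{definition}
A number $v\in\{1,\dots,n-1\}$ is a \emph{cut} if wires $v$ and $v+1$ lie in different comparators of the last layer.
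\end{definition}

If $m$ consecutive numbers in $\{1,\dots,n-1\}$ are not cuts, then some comparator of the last layer has at least $m+1$ wires. So our task is to rule out cuts, and the next lemma is the tool for it.

\begin{lemma}\label{lem:meet}
If $v$ is a cut of a sorting network, then on every permutation the values $v$ and $v+1$ meet before the last layer.
\end{lemma}

\begin{proof}
These values leave the last layer on wires $v$ and $v+1$, so they do not meet there. Suppose that they never meet, and exchange them in the input. A comparator that receives only one of them sees the same relative order as before. Hence they stay exchanged after every layer, and the new output is not sorted.
\end{proof}

\begin{proposition}
$k_1(n)=k_2(n)=n$.
\end{proposition}

\begin{proof}
One comparator of size $n$ suffices. If the arity is less than $n$, then there is a cut $v$, and we can feed $v$ and $v+1$ to different comparators of the first layer. For depth at most $2$, this contradicts Lemma~\ref{lem:meet}.
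\end{proof}

For depths $3$ and $4$ we use inputs on which the first layer does nothing. Call the comparators of the first layer \emph{stacks}. The \emph{color} of a wire is the comparator of the second layer that contains it.

\begin{definition}
A \emph{list} is a sequence of distinct wires in which every wire is preceded by all smaller wires of its stack. It defines an input: the $t$th wire of the list gets the value $t$, and the unlisted wires get the remaining values in increasing order.
\end{definition}

On this input every stack is already sorted. The second layer then moves the value of a listed wire $p$ to the $(r+1)$st wire of the color of $p$, where $r$ is the number of wires of that color listed before $p$. We call this destination the \emph{exit} of $p$. Distinct wires of a list have distinct exits, and \emph{inserting or deleting wires of other colors does not change the exit of $p$}.

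We end this section with the bound for arbitrary depth, which is not needed later. As in~\cite{DKP}, the idea is to look at one wire in the middle of the network.

\begin{proposition}
$k_d(n)\ge (n/2)^{1/\lceil d/2\rceil}$.
\end{proposition}

\begin{proof}
Let the arity be $k$, and let $f$ be the value on wire $1$ after $\lfloor d/2\rfloor$ layers. It depends only on a set $D$ of at most $k^{\lfloor d/2\rfloor}$ inputs, and adding $1$ to all of them adds $1$ to $f$. Placing $t+1,\dots,t+|D|$ on $D$ in this order, for $t=0,\dots,n-|D|$, we see that $f$ takes at least $n-|D|+1$ values on permutations. Each of these values has its own output wire, while the remaining layers lead from wire $1$ to at most $k^{\lceil d/2\rceil}$ outputs. Thus $n<k^{\lfloor d/2\rfloor}+k^{\lceil d/2\rceil}\le 2k^{\lceil d/2\rceil}$.
\end{proof}

\section{Depth 3}
\label{sec:3}

\begin{theorem}
$k_3(n)=\lceil n/2\rceil$ for every $n\ge3$.\footnote{The case $n=2$ has to be excluded, since comparators of size $1$ do nothing.}
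\end{theorem}

\paragraph*{Upper bound}
We use one step of Batcher's odd-even merge, adjusted for parity in the spirit of~\cite{DKP}. Put $k=\lceil n/2\rceil\ge2$. The first layer sorts $\{1,\dots,k\}$ and $\{k+1,\dots,n\}$. The second sorts the odd wires and the even wires. The third sorts the pairs $\{i,i+1\}$ with $i\equiv k\pmod 2$.

Take an input from $\{0,1\}^n$. After the first layer, the zeros fill two intervals, possibly empty, that start at wires $1$ and $k+1$. Let $\alpha$ zeros be on odd wires and $\beta$ on even wires. Then $\alpha-\beta\in\{0,1,2\}$ if $k$ is even, and $\alpha-\beta\in\{-1,0,1\}$ if $k$ is odd. The second layer moves the zeros to the first $\alpha$ odd wires and the first $\beta$ even wires. If $\alpha-\beta\in\{0,1\}$, the result is sorted. Otherwise only one pair is out of order: it is $\{2\beta+2,2\beta+3\}$ if $\alpha-\beta=2$, and $\{2\alpha+1,2\alpha+2\}$ if $\alpha-\beta=-1$. In either case the third layer sorts this pair.

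\paragraph*{Lower bound}
Consider a sorting network of depth $3$ whose first two layers have arity at most $k<n/2$. We show that the interval $[k/2,\,n-k/2]$ contains no cut. It contains at least $n-k$ integers, so the last layer then has a comparator of size at least $n-k+1>k$, as required.

Suppose that $v$ is a cut in this interval. We may assume that $v\le n/2$: reversing the order of the wires and of the values gives a sorting network with the cut $n-v$. Write $A_a$ for the $a$th smallest wire of a stack $A$, and call this wire \emph{low} if $a\le v$. Since $v\ge k/2$, at least half of every stack is low, so there are at least $n/2>k$ low wires. We get a contradiction by showing that they all have the same color.

For wires $A_a$ and $B_b$ in different stacks,
\begin{equation}\label{eq:color}
0\le v+1-a-b\le n-|A|-|B| \quad\Longrightarrow\quad A_a \text{ and } B_b \text{ have the same color.}
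\end{equation}
Indeed, list the first $a-1$ wires of $A$, the first $b-1$ wires of $B$, the first $v+1-a-b$ wires outside $A\cup B$, and then $A_a$ and $B_b$. The last two wires get the values $v$ and $v+1$. These do not meet in the first layer, so by Lemma~\ref{lem:meet} they meet in the second.

Now take a low wire $A_a$ and any stack $B\ne A$, and put $b=\min(v+1-a,\,|B|)$. Then $B_b$ is low, and
\[
0\le v+1-a-b<n-|A|-|B|.
\]
For $b=v+1-a$, the strict inequality holds because $|A|+|B|\le 2k<n$. For $b=|B|$, it holds because $v\le n/2<n-|A|$. By~\eqref{eq:color}, the wire $B_b$ has the color of $A_a$, and also of $A_{a-1}$ if $a>1$. So the low wires of each stack share one color, and this color is the same for any two stacks.\qed

\section{Depth 4}
\label{sec:4}

\begin{theorem}
$k_4(n)=\Theta(n^{2/3})$. More precisely, for every $n$,
\[
(n/20)^{2/3}<k_4(n)\le 2\lceil (n/2)^{1/3}\rceil^2 .
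\]
\end{theorem}

\paragraph*{Upper bound}
The network is a form of Columnsort~\cite{Leighton}; see also~\cite{DKP24}. Put $s=\lceil (n/2)^{1/3}\rceil$, and split the wires into consecutive intervals $I_1,\dots,I_{2s}$ of length $s^2$, where the last ones may be shorter or empty. The first and third layers sort $I_1\cup I_2$, $I_3\cup I_4$, and so on. The second sorts the residue classes modulo $s$. The fourth sorts $I_2\cup I_3$, $I_4\cup I_5$, and so on. The arity is at most $2s^2$.

Take an input from $\{0,1\}^n$. After the first layer, the zeros fill at most $s$ intervals. The contributions of one interval to two residue classes differ by at most $1$. Hence, for some integer $z$, every class holds between $z$ and $z+s$ zeros. After the second layer, the first $zs$ wires carry $0$ and all wires beyond $zs+s^2$ carry $1$. No comparator disturbs a prefix of zeros or a suffix of ones. The at most $s^2$ wires in between lie in some $I_j\cup I_{j+1}$, so the third or the fourth layer sorts them.

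\paragraph*{Lower bound}
Consider a sorting network of depth $4$ whose first three layers have arity at most $k$. Put $\ell=\lceil\sqrt{k}\rceil$ and assume that $n\ge 10k\ell$. We find $k$ consecutive numbers that are not cuts, so that the last layer has arity greater than $k$. Consequently, a sorting network of depth $4$ and arity $k$ has $n<10k\ell\le 20k^{3/2}$, as required.

The plan is to build a list ending in two wires whose values do not meet in the first three layers, while keeping spare wires of other colors in reserve. Inserting the spare wires one at a time raises the two values without changing their exits.

Split each stack, starting from its smallest wire, into \emph{segments} of $\ell$ successive wires; the last segment may be shorter. The wires of the $h$th segment have \emph{level} $h$, and there are at most $\ell$ levels. Say that a wire $p$ \emph{blocks} a wire $q$ if the color of $p$ occurs in the segment of $q$. A color has at most $k$ wires and a segment at most $\ell$. So every wire blocks at most $k\ell$ wires, and is blocked by at most $k\ell$ wires.

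\medskip\noindent\textbf{Choosing the reserve.}
Take a union $U$ of stacks with $3k\ell\le|U|\le4k\ell$, and let $R$ be the set of its wires of level $1$. The first segment of a stack is a longest one, so $|R|\ge|U|/\ell\ge3k$. Call a wire \emph{heavy} if it blocks more than a third of $R$. There are at most $|R|k\ell$ pairs in which a wire blocks a wire of $R$, so at most $3k\ell$ wires are heavy.

\medskip\noindent\textbf{Choosing the two wires.}
Fix a wire $p\notin U$ that is not heavy. Discard $U$, the heavy wires, the stack of $p$, and the wires blocked by $p$. This removes at most $(4+3+1+1)k\ell$ wires, so at least $k\ell$ remain. Among them is a set $W$ of $k$ wires of the same level $h$. Form a list from three parts, each written in increasing order:
\begin{enumerate}
\item the wires smaller than $p$ in its stack, and the wires of level less than $h$ in the stacks that intersect $W$;
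\item the wires of the segments that intersect $W$;
\item the wire $p$.
\end{enumerate}
The $k+1$ wires of $W\cup\{p\}$ have distinct exits. Hence, for some $w\in W$, the exits of $w$ and $p$ lie in different comparators of the third layer. Since $p$ blocks no wire of $W$, its color does not occur in the second part. In particular, $w$ and $p$ have different colors, and we can delete everything between them without changing their exits. This leaves a list of the form $X,w,p$, which contains no wire of $U$.

\medskip\noindent\textbf{Shifting their values.}
Neither $w$ nor $p$ is heavy, so at least $|R|/3\ge k$ wires of $R$ are blocked by neither. Let these wires be $q_1<q_2<\cdots$. They make up whole segments of level $1$ in $U$, so
\[
X,\ q_1,\dots,q_t,\ w,\ p
\]
is a list for each $t=0,\dots,k-1$. No $q_i$ has the color of $w$ or of $p$, so the exits of $w$ and $p$ do not depend on $t$. Thus $w$ and $p$ lie in different stacks, have different colors, and have exits in different comparators of the third layer. Their values, $|X|+t+1$ and $|X|+t+2$, do not meet before the last layer. By Lemma~\ref{lem:meet}, none of the $k$ numbers $|X|+1,\dots,|X|+k$ is a cut.\qed

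\begin{thebibliography}{10}

\bibitem{AKS}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi.
Sorting in $c\log n$ parallel steps.
\emph{Combinatorica}, 3:1--19, 1983.

\bibitem{Batcher}
K.~E. Batcher.
Sorting networks and their applications.
In \emph{AFIPS Spring Joint Computer Conference}, pages 307--314, 1968.

\bibitem{CCS}
M.~Codish, L.~Cruz-Filipe, and P.~Schneider-Kamp.
Sorting networks: the end game.
In \emph{LATA 2015}. arXiv:1411.6408.

\bibitem{DKP}
N.~Dobrokhotova-Maikova, A.~Kozachinskiy, and V.~Podolskii.
Constant-depth sorting networks.
In \emph{ITCS 2023}, LIPIcs 251, article 43. Our description of the proofs follows arXiv:2208.08394.

\bibitem{DKP24}
N.~Dobrokhotova-Maikova, A.~Kozachinskiy, and V.~Podolskii.
Towards simpler sorting networks and monotone circuits for majority.
In \emph{APPROX/RANDOM 2024}, LIPIcs 317, article 50. arXiv:2310.12270.

\bibitem{Knuth}
D.~E. Knuth.
\emph{The Art of Computer Programming, Volume 3: Sorting and Searching}.
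Addison-Wesley, second edition, 1998.

\bibitem{KP}
A.~S. Kulikov and V.~V. Podolskii.
Computing majority by constant depth majority circuits with low fan-in gates.
\emph{Theory of Computing Systems}, 63, 2019. arXiv:1610.02686.

\bibitem{Leighton}
T.~Leighton.
Tight bounds on the complexity of parallel sorting.
\emph{IEEE Transactions on Computers}, C-34(4):344--354, 1985.

\bibitem{PP}
B.~Parker and I.~Parberry.
Constructing sorting networks from $k$-sorters.
\emph{Information Processing Letters}, 33(3):157--162, 1989.

\bibitem{PS}
C.~G. Plaxton and T.~Suel.
A lower bound for sorting networks based on the shuffle permutation.
\emph{Mathematical Systems Theory}, 27:491--508, 1994.

\end{thebibliography}

\end{document}
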